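\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\bsig}{\boldsymbol\sigma}
\newcommand{\hd}{\mathcal H_\delta}
\newcommand{\ud}{\mathcal U_\delta}
\newcommand{\id}{\mathfrak I_\delta}
\newcommand{\udi}{U_{\mathrm{Dirac}}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the continuous limit\\ of linear and nonlinear quantum walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
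Maeda and Suzuki proved that the Shannon interpolation of a nonlinear quantum walk on $\delta\Z$ approximates the solution of a nonlinear Dirac equation to order $\delta$ in $H^s$, for initial data in $H^{s+1}$. We give a short, self-contained proof of their theorem. The walker is compared with all translates of the solution by at most one lattice spacing. The largest of these errors satisfies a closed one-step inequality, so no commutator estimates and no $H^{s+1}$ bounds for the walker or the solution are needed.
\end{abstract}

\section{Introduction}

A discrete time quantum walk (QW) moves a two-component wave function on a lattice by alternating a pointwise unitary map, the coin, with a shift. Its relation to the Dirac equation goes back to Feynman's checkerboard \cite{FH}. When the coin depends on the state, one obtains a nonlinear quantum walk (NLQW). Such walks originate in optics \cite{NPR} and have been proposed as simulators of nonlinear Dirac equations (NLD) \cite{LKN}.

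Maeda and Suzuki \cite{MS} justified this approximation. Roughly speaking, their theorem says that after $m$ steps on a lattice of spacing $\delta$, the walker lies within $O(\delta)$ of the solution of the NLD at time $m\delta$, as long as $m\delta$ stays in a fixed interval. The purpose of this paper is to derive that theorem from two elementary lemmas and one recursion.

Subsections \ref{sub:qw} and \ref{sub:nld} describe the two evolutions, and Subsection \ref{sub:main} contains the theorem and a comparison with earlier arguments. The two lemmas are proved in Section \ref{sec:pre} and the recursion in Section \ref{sec:proof}.

\subsection{Nonlinear quantum walks}\label{sub:qw}

We work in the setting of \cite{MS}. Write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm of $\C^2$. For $\delta>0$, the state space is
\[
\hd:=l^2(\delta\Z,\C^2),\qquad \|\psi\|_{\hd}^2:=\delta\sum_{x\in\delta\Z}|\psi(x)|^2 .
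\]
Let $\sigma_0$ be the identity matrix and $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices, with $\sigma_3=\mathrm{diag}(1,-1)$. For $p\in\R^4$ put $p\cdot\bsig:=\sum_{k=0}^3p_k\sigma_k$. Fix smooth functions $\bs:\R\to\R^4$ and $g:\R\to\R$, and a $2\times2$ Hermitian matrix $\gamma$. The shift, the linear coin and the nonlinear coin are
\begin{align*}
(\mathcal S_\delta\psi)(x)&:=(\psi_1(x-\delta),\psi_2(x+\delta)),\\
(\mathcal C_\delta\psi)(x)&:=e^{-\im\delta\,\bs(x)\cdot\bsig}\psi(x),\\
(\mathcal N_\delta\psi)(x)&:=e^{-\im\delta g(\langle\psi(x),\gamma\psi(x)\rangle)\gamma}\psi(x).
\end{align*}

\begin{definition}
The NLQW starting from $\psi\in\hd$ is $\ud(m)\psi:=(\mathcal S_\delta\circ\mathcal C_\delta\circ\mathcal N_\delta)^m(\psi)$, $m=0,1,2,\dots$. The choice $g=0$ gives a linear QW.
\end{definition}

\subsection{Nonlinear Dirac equations in $1+1$ space-time}\label{sub:nld}

The limiting equation is
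\begin{equation}\label{nld}
\im\partial_tu=-\im\sigma_3\partial_xu+\bs\cdot\bsig\,u+g(\langle u,\gamma u\rangle)\gamma u ,
\end{equation}
and $\udi(t)u_0$ denotes its solution with initial value $u_0$. As in \cite{MS}, the Sobolev index $s$ is an integer, and $H^s=H^s(\R,\C^2)$ has the norm $\|v\|_{H^s}^2=\sum_{k=0}^s\|\partial_x^kv\|_{L^2}^2$. We use the same norm for functions with values in $\R^n$.

\begin{definition}[\cite{MS}]
A pair $(T,L)$ of positive numbers satisfies $(\mathrm{Lip})_s$ if there is $C_{T,L}>0$ with the following property. Whenever $\|v\|_{H^s},\|w\|_{H^s}\le L$, the solutions starting from $v$ and $w$ belong to $C([0,T],H^s)$ and
\[
\sup_{0\le t\le T}\|\udi(t)v-\udi(t)w\|_{H^s}\le C_{T,L}\|v-w\|_{H^s}.
\]
\end{definition}

\subsection{Main result}\label{sub:main}

The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on $s,\bs,g,\gamma$ and on any parameters shown as subscripts, but never on $\delta$.

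Let $\hat v(\xi)=(2\pi)^{-1/2}\int_\R e^{-\im x\xi}v(x)\,dx$. Let $H_\delta$ be the space of $v\in L^2(\R,\C^2)$ with $\hat v$ supported in $[-\pi/\delta,\pi/\delta]$, and let $j_\delta$ be the orthogonal projection onto $H_\delta$. The Shannon interpolation $\id:\hd\to H_\delta$ is defined by
\begin{equation}\label{shannon}
\widehat{\id\psi}(\xi):=\frac{\delta}{\sqrt{2\pi}}\sum_{x\in\delta\Z}e^{-\im x\xi}\psi(x),\qquad|\xi|\le\pi/\delta .
\end{equation}

\begin{theorem}[Maeda--Suzuki \cite{MS}]\label{thm}
Let $s\ge1$ and $\|\bs\|_{L^\infty}+\|\bs'\|_{H^s}<\infty$, and let $(T,L)$ satisfy $(\mathrm{Lip})_s$. There is $\delta_0>0$ such that, for all $\delta\in(0,\delta_0]$ and all $u_0$ with $\|u_0\|_{H^{s+1}}\le L$,
\begin{equation}\label{main}
\sup_{m\in\Z,\ 0\le m\delta\le T}\|\id\circ\ud(m)\circ\id^{-1}\circ j_\delta u_0-\udi(m\delta)u_0\|_{H^s}\lesssim_{T,L}\delta .
\end{equation}
\end{theorem}

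The proof in \cite{MS} adapts the method of Holden, Karlsen, Risebro and Tao \cite{HKRT}. It extends the walk to $\R$, embeds the extension in a function of three time variables, estimates three commutators, and proves a uniform $H^{s+1}$ bound for the extension. It then returns to the lattice through a series of finite difference estimates.

The closest other result we know is that of Schratz, Wang and Zhao \cite[Theorem 2.3]{SWZ}. It gives first order convergence of the Lie splitting for a cubic NLD on the torus, with no discretization in space, assuming that the solution is bounded in $H^{s+1}$. To reach Theorem \ref{thm} along that route, one must add the propagation of $H^{s+1}$ regularity and an interpolation estimate to the local error and stability analysis. Among related results, Arrighi, Nesme and Forets \cite{ANF} treat the free walk with data in $H^{s+2}$. Li, Zhang and Zhao \cite{LZZ} prove $L^2$ convergence, without a rate, for Thirring and Gross--Neveu interactions. For the discrete nonlinear Schr\"odinger equation, Chauleur \cite{C} combines Shannon interpolation with bounds on the growth of higher Sobolev norms.

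Our simplification comes from measuring the error by
\begin{equation}\label{d}
d(v,w):=\sup_{|h|\le\delta}\|v-\tau_hw\|_{H^s},\qquad \tau_hw:=w(\cdot+h).
\end{equation}
If $d(v,w)$ is small, then $v$ is close to $w$, and both functions vary little over one lattice spacing. The second property is what one needs to bound the splitting and interpolation errors of the next step. Thus a single recursion for $d$ takes the place of separate regularity, consistency and stability arguments, and it runs entirely in $H^s$.

Comparing two solutions at nearby points is familiar from the work of Kru\v zkov \cite{Kr} and Kuznetsov \cite{Ku} on conservation laws, although we have not seen \eqref{d} used for the present problem. The other tools are known, and we include their proofs. Lemma \ref{lem:lin} rests on inequalities of Jackson and Bernstein type (see \cite{DL}), and Lemma \ref{lem:coin} on a Moser type product estimate. The use of Duhamel's formula in \eqref{duhamel} and \eqref{free}, which loses no derivative, also appears in \cite[Section 3]{SWZ}.

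\section{Preliminary}\label{sec:pre}

From now on, $s\ge1$, $0<\delta\le1$ and $\|\cdot\|:=\|\cdot\|_{H^s}$. The transport group
\[
S(t)v:=e^{-t\sigma_3\partial_x}v=(\tau_{-t}v_1,\tau_tv_2)
\]
is isometric on $H^s$, preserves $H_\delta$ and commutes with translations.

The right side of \eqref{shannon} is a Fourier series. By Parseval's identity, $\id$ is unitary from $\hd$ onto $H_\delta$. By the formula for Fourier coefficients, $(\id\psi)(x)=\psi(x)$ for $x\in\delta\Z$. Hence $\id^{-1}$ is restriction to the lattice.

For $v\in H^1$ and $y\in[x,x+\delta]$ we have $|v(x)|^2\le2|v(y)|^2+2\delta\int_x^{x+\delta}|v'|^2$. Integrating in $y$ and summing over $x\in\delta\Z$ gives
\begin{equation}\label{trace}
\big\|v|_{\delta\Z}\big\|_{\hd}^2\le2\|v\|_{L^2}^2+2\delta^2\|v'\|_{L^2}^2 .
\end{equation}
We may therefore define a linear map $P_\delta$ on $H^1$ by $P_\delta v:=\id(v|_{\delta\Z})$. The function $P_\delta v$ is the unique element of $H_\delta$ that agrees with $v$ on $\delta\Z$.

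Since translations are isometries, \eqref{d} implies
\begin{equation}\label{dprop}
\|v-w\|\le d(v,w)=d(w,v),\qquad d(v,w)\le d(\tilde v,w)+\|v-\tilde v\| .
\end{equation}
The first lemma lets us delete $S(t)$, $j_\delta$ or $P_\delta$ from either argument of $d$, at the cost of a constant.

\begin{lemma}\label{lem:lin}
Let $Q$ be $j_\delta$, $P_\delta$, or $S(t)$ with $|t|\le\delta$. Then
\[
d(Qv,w)\lesssim d(v,w)\qquad\text{for all }v,w\in H^s.
\]
\end{lemma}

\begin{proof}
By \eqref{dprop}, we have $d(Qv,w)\le d(v,w)+\|Qv-v\|$ and $d(v,v)\le2d(v,w)$. So it suffices to show that
\[
\|Qv-v\|\lesssim d(v,v).
\]
For $Q=S(t)$ this holds component by component.

For $Q=j_\delta$, put $r:=v-j_\delta v$. The average $\delta^{-1}\int_0^\delta\tau_h\,dh$ is the Fourier multiplier $(e^{\im\delta\xi}-1)/(\im\delta\xi)$, whose modulus is at most $2/\pi$ when $|\xi|\ge\pi/\delta$. By Plancherel's theorem,
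\[
\Big(1-\frac2\pi\Big)\|r\|\le\Big\|v-\frac1\delta\int_0^\delta\tau_hv\,dh\Big\|\le d(v,v).
\]

For $Q=P_\delta$, note that $P_\delta v-v=P_\delta r-r$, because $P_\delta$ fixes $j_\delta v$. The frequencies of $P_\delta r$ satisfy $|\xi|\le\pi/\delta$, and those of $r$ satisfy $|\xi|\ge\pi/\delta$. Using the first fact, then \eqref{trace}, and then the second fact with $s\ge1$, we get
\[
\|P_\delta r\|\lesssim\delta^{-s}\|P_\delta r\|_{L^2}\lesssim\delta^{-s}\|r\|_{L^2}+\delta^{1-s}\|r'\|_{L^2}\lesssim\|r\| .
\]
Hence $\|P_\delta v-v\|\lesssim\|r\|\lesssim d(v,v)$.
\end{proof}

We turn to the coins. For $(\eps,p,z)\in\R\times\R^4\times\C^2$, set
\[
K(\eps,p,z):=e^{-\im\eps\,p\cdot\bsig}e^{-\im\eps g(\langle z,\gamma z\rangle)\gamma},\qquad
\Phi(\eps,p,z):=\int_0^1(\partial_\eps K)(\theta\eps,p,z)\,d\theta .
\]
Then $\Phi$ is smooth in the real coordinates of its arguments, $K=1+\eps\Phi$, and $\Phi(0,p,z)=-\im\big(p\cdot\bsig+g(\langle z,\gamma z\rangle)\gamma\big)$. Define
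\[
f_\eps(v)(x):=\Phi(\eps,\bs(x),v(x))\,v(x).
\]
In this notation the two coins together act by $\mathcal C_\delta\mathcal N_\delta\psi=\psi+\delta f_\delta(\psi)$, and \eqref{nld} reads $\partial_tu=-\sigma_3\partial_xu+f_0(u)$.

\begin{lemma}\label{lem:coin}
Suppose that $\|\bs\|_{L^\infty}+\|\bs'\|_{H^{s-1}}<\infty$. If $\|v\|,\|w\|\le R$, $0\le\eps\le1$ and $|h|\le1$, then $\|f_\eps(v)\|\lesssim_R1$ and
\begin{equation}\label{coin}
\|f_\eps(v)-\tau_hf_0(w)\|\lesssim_R\|v-\tau_hw\|+\|\bs-\tau_h\bs\|+\eps .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi\in C^\infty(\R^n,\C)$, and let $a:\R\to\R^n$ satisfy $\|a\|_{L^\infty}+\|a'\|_{H^{s-1}}\le A$. We claim that
\begin{equation}\label{product}
\|\phi(a)b\|\lesssim_{\phi,A}\|b\|\qquad\text{for }b\in H^s.
\end{equation}
Indeed, for $k\le s$, each term in the expansion of $\partial_x^k(\phi(a)b)$ is a bounded function $(\partial^\nu\phi)(a)$ times a product
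\[
\partial_x^{k_0}b\ \partial_x^{k_1}a_{i_1}\cdots\partial_x^{k_l}a_{i_l},\qquad k_1,\dots,k_l\ge1,\quad k_0+\dots+k_l=k .
\]
Estimate a factor of highest order in $L^2$. The other factors have order at most $s-1$, so they are controlled in $H^1\subset L^\infty$. This proves \eqref{product}. Taking $a=(\eps,\bs,v)$ gives $\|f_\eps(v)\|\lesssim_R1$.

Next, for $\alpha=(\eps,p,z)$ and $\beta=(0,q,y)$, write
\[
\Phi(\alpha)z-\Phi(\beta)y=\Phi(\alpha)(z-y)+\Big(\int_0^1D\Phi\big(\beta+\theta(\alpha-\beta)\big)[\eps,p-q,z-y]\,d\theta\Big)y ,
\]
where $D\Phi$ is the real differential. Each component of the right side is a linear combination of the real coordinates of $z-y$, $p-q$ and $\eps y$, with coefficients that are smooth functions of $(\alpha,\beta)$. Substitute $\alpha=(\eps,\bs,v)$ and $\beta=(0,\tau_h\bs,\tau_hw)$. The left side becomes $f_\eps(v)-\tau_hf_0(w)$, and \eqref{product} with $a=(\alpha,\beta)$ yields \eqref{coin}.
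\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Assume the hypotheses of the theorem and put $u(t):=\udi(t)u_0$. Comparing $u$ with the zero solution in $(\mathrm{Lip})_s$ gives
\begin{equation}\label{M}
\sup_{0\le t\le T}\|u(t)\|\le M:=C_{T,L}L .
\end{equation}
The identity $\tau_hv-v=\int_0^h\tau_yv'\,dy$, applied to $u_0$ and $\bs$, gives
\begin{equation}\label{eta}
\eta:=\delta+d(u_0,u_0)+d(\bs,\bs)\le(1+L+\|\bs'\|)\,\delta .
\end{equation}
For $0\le m\delta\le T$, set
\[
v_m:=\id\circ\ud(m)\circ\id^{-1}\circ j_\delta u_0,\qquad u_m:=u(m\delta),\qquad E_m:=d(v_m,u_m).
\]
Since $\|v_m-u_m\|\le E_m$, it is enough to prove $E_m\lesssim_{T,M}\eta$.

We first write the two evolutions in the same form. The walker satisfies
\begin{equation}\label{walk}
v_{m+1}=S(\delta)\big(v_m+\delta P_\delta f_\delta(v_m)\big),
\end{equation}
because both sides belong to $H_\delta$ and restrict to $\mathcal S_\delta\mathcal C_\delta\mathcal N_\delta(v_m|_{\delta\Z})$ on the lattice. By \eqref{coin} with $\eps=h=0$, the function $f_0(u(t))$ is continuous in $H^s$. So, for $0\le t\le\delta$ and $(m+1)\delta\le T$, the solution satisfies Duhamel's formula
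\begin{equation}\label{duhamel}
u(m\delta+t)=S(t)\Big(u_m+\int_0^tS(-t')f_0(u(m\delta+t'))\,dt'\Big).
\end{equation}
In particular, Lemma \ref{lem:coin} and \eqref{M} give
\begin{equation}\label{free}
\|u(m\delta+t)-S(t)u_m\|\lesssim_M\delta\le\eta .
\end{equation}

\begin{proposition}\label{prop}
There is a constant $C$, depending only on $M,s,\bs,g,\gamma$, such that if $(m+1)\delta\le T$ and $E_m\le1$, then
\[
E_{m+1}\le E_m+C\delta(E_m+\eta).
\]
\end{proposition}

\begin{proof}
Apply $\tau_h$ to \eqref{duhamel} at $t=\delta$ and subtract the result from \eqref{walk}. The common factor $S(\delta)$ is an isometry and commutes with $\tau_h$. Taking norms and then the supremum over $|h|\le\delta$, we obtain
\[
E_{m+1}\le E_m+\int_0^\delta d\big(P_\delta f_\delta(v_m),\,S(-t)f_0(u(m\delta+t))\big)\,dt .
\]
Since $\|v_m\|\le\|u_m\|+E_m\le M+1$, Lemma \ref{lem:coin} applies with $R=M+1$. The integrand therefore satisfies
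\begin{align*}
&d\big(P_\delta f_\delta(v_m),\,S(-t)f_0(u(m\delta+t))\big)\\
&\qquad\lesssim d\big(f_\delta(v_m),\,f_0(u(m\delta+t))\big)&&\text{by Lemma \ref{lem:lin}, twice,}\\
&\qquad\lesssim_M d\big(v_m,\,u(m\delta+t)\big)+\eta&&\text{by \eqref{coin},}\\
&\qquad\lesssim_M d\big(v_m,\,S(t)u_m\big)+\eta&&\text{by \eqref{dprop} and \eqref{free},}\\
&\qquad\lesssim E_m+\eta&&\text{by Lemma \ref{lem:lin}.}
\end{align*}
Integration over $0\le t\le\delta$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Lemma \ref{lem:lin} gives $E_0=d(j_\delta u_0,u_0)\lesssim d(u_0,u_0)\le\eta$. Enlarge the constant $C$ of Proposition \ref{prop} so that $E_0+\eta\le C\eta$. By \eqref{eta}, there is $\delta_0\in(0,1]$, independent of $u_0$, such that $Ce^{CT}\eta\le1$ whenever $\delta\le\delta_0$. For such $\delta$ we show by induction that
\begin{equation}\label{final}
E_m+\eta\le Ce^{Cm\delta}\eta\qquad\text{for }0\le m\delta\le T .
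\end{equation}
This holds for $m=0$. If it holds for $m$ and $(m+1)\delta\le T$, then $E_m\le1$, and Proposition \ref{prop} gives
\[
E_{m+1}+\eta\le(1+C\delta)(E_m+\eta)\le Ce^{C(m+1)\delta}\eta .
\]
Now \eqref{final} and \eqref{eta} yield $\|v_m-u_m\|\le E_m\lesssim_{T,L}\delta$, which is \eqref{main}.
\end{proof}

\begin{remark}
Condition $(\mathrm{Lip})_s$ served only to provide a solution satisfying \eqref{M}, and the extra derivative of $u_0$ and $\bs$ was used only in \eqref{eta}. Suppose merely that $\bs\in L^\infty$, that $\bs'\in H^{s-1}$, and that $u\in C([0,T],H^s)$ solves \eqref{nld}. Then $\eta\to0$ as $\delta\to0$, by the continuity of translations in $L^2$ and the bound $\|\bs-\tau_h\bs\|_{L^2}\le|h|\,\|\bs'\|_{L^2}$. Hence \eqref{final} still holds for small $\delta$, and the walker converges in $H^s$ with no loss of derivatives.
\end{remark}

\end{document}
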